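\documentclass[12pt]{amsart}
\usepackage{a4wide,times,amssymb}

\title{Marcinkiewicz-Zygmund inequalities in two variables are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\ee}{\mathbf e}
\renewcommand{\P}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\begin{abstract}
We show that in two or more variables there is no computable characterization
of Marcinkiewicz-Zygmund families on the torus, of Fourier frames for the cube,
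or of Riesz bases of exponentials for the cube. These problems are undecidable
even for sets of rational points described by finitely many linear inequalities
and congruences. For such sets we give a necessary and a sufficient computable
condition in every dimension, and a characterization when $p=\infty$. When
$1<p<\infty$ no algorithm closes the gap between the two conditions.
Completeness of exponentials is undecidable on the ball and on the simplex as
well.
\end{abstract}
\maketitle

\section{Introduction}

Let $\P_n$ be the space of holomorphic polynomials in $d$ variables of degree at
most $n$ in each of them. For $1<p<\infty$, the classical theorem of
Marcinkiewicz and Zygmund \cite[Chapter X]{Zygmund}, applied one variable at a
time, gives
\begin{equation}\label{MZ}
C^{-1}\|q\|_{L^p(\T^d)}^p\le \frac1{(n+1)^d}\sum_{z\in\ZZ(n)}|q(z)|^p
\le C\|q\|_{L^p(\T^d)}^p,\qquad q\in\P_n,
\end{equation}
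where $\ZZ(n)$ is the grid of points whose coordinates are $(n+1)$-th roots of
unity and $C$ does not depend on $n$. One would like to recognize the other
families of points with this property.

\begin{definition}
A family $\ZZ=\{\ZZ(n)\}$ of finite subsets of $\T^d$ is a \emph{M-Z family for
$L^p$} if \eqref{MZ} holds, with a fixed $C$, for all large $n$. For $p=\infty$
we ask that $\|q\|_\infty\le C\max_{\ZZ(n)}|q|$. The family is \emph{minimal}
if, in addition, $\#\ZZ(n)=(n+1)^d$ for all large $n$.
\end{definition}

There is a parallel problem for entire functions. Put $e(t)=e^{2\pi it}$,
$\ee(x)=(e(x_1),\dots,e(x_d))$ and $Q=[-\frac12,\frac12]^d$. The Paley-Wiener
space $PW^p$ consists of the functions in $L^p(\R^d)$ with spectrum in $Q$. A
separated set $\Lambda\subset\R^d$ is \emph{sampling}, \emph{interpolating} or a
\emph{uniqueness set} if the restriction map $PW^p\to\ell^p(\Lambda)$ is,
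respectively, bounded below, onto or injective. For $p=2$ this means that
$\EE(\Lambda)=\{e(\lambda\cdot\xi)\}_{\lambda\in\Lambda}$ is a frame, a Riesz
sequence or a complete system in $L^2(Q)$. Every $\Lambda$ determines a family
on the torus:
\[
\ZZ_\Lambda(n)=\{\ee(\lambda/K):\lambda\in\Lambda\cap Q_K\},\qquad
K=n+1,\quad Q_K=[-K/2,K/2)^d .
\]

In one variable, Riesz bases of exponentials are described by a Muckenhoupt
condition \cite{Pavlov,LS}, and so are minimal M-Z families \cite{CZ}. Frames
are described in \cite{OSeip}. Ortega-Cerd\`a and Saludes \cite{OS} gave density
conditions for M-Z families on the circle. These decide the case $p=\infty$ and
leave only the critical density undecided when $p<\infty$. They left open the
search for a computable characterization when $p=2$, and they proposed the study
of higher dimensions.

In several variables there are necessary density conditions
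\cite{Landau,Marzo} and sufficient covering conditions \cite{Beurling,OU}. Frames
of critical density have been related to Riesz bases through weak limits
\cite{EV}. It was recently proved that balls and triangles have no Riesz basis of
exponentials \cite{OC,Wan}; see \cite{Huang} for consequences on the sphere. No
counterpart of the one-dimensional characterizations has been found, even for the
square. We will prove that no effective one exists.

Such a statement has content only for a simple class of sets. If a set is given
by an arbitrary program, one cannot even decide whether it is empty.

\begin{definition}
A set $\Lambda\subset\R^d$ is \emph{semilinear} if, for some positive integer
$\nu$, the set $\nu\Lambda$ is a finite Boolean combination of subsets of $\Z^d$
of the forms $\{a\cdot x\le c\}$ and $\{a\cdot x\equiv c \bmod m\}$, with $a$,
$c$, $m$ integral. These finitely many data are the \emph{description} of
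$\Lambda$.
\end{definition}

Up to the factor $\nu$, these are the sets definable in Presburger arithmetic,
which is a decidable theory; see \cite{GS}. Their separation constants and
Beurling densities can be computed. One can also decide whether $\EE(\Lambda)$ is
an orthogonal basis of $L^2(Q)$, because this happens exactly when $Q+\Lambda$ is
a tiling \cite{IP,LRW}, and that is a Presburger sentence. Riesz bases behave very
differently.

\begin{example}
Let $\Phi(m)=m/2$ for even $m$ and $\Phi(m)=3m+1$ for odd $m$. Start from $\Z^2$.
Move the points $(m,m)$, $m\ge1$, up by $1/8$, and move the points $(\Phi(m),m)$,
$m\ge2$, to the right by $1/8$. Finally, fix $s\ge2$ and replace the point
$(s,s+\frac18)$ by $(\frac98,1)$. The resulting set gives a Riesz basis of
exponentials for the square, and a minimal M-Z family for $L^2$, if and only if
the Collatz orbit of $s$ reaches $1$. This is a special case of
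Proposition~\ref{exchange}.
\end{example}

In Section~\ref{sec:comp} we attach to each semilinear set a number $D(\Lambda)$,
found by a finite rank computation. Theorem~\ref{conditions} says that
$D(\Lambda)>1$ is sufficient for the M-Z inequalities, that $D(\Lambda)\ge1$ is
necessary, and that the strict inequality characterizes the case $p=\infty$. For
this class of sets it extends the two main theorems of \cite{OS} to every
dimension. Our main result is Theorem~\ref{main} in Section~\ref{sec:crit}: when
$d\ge2$ and $1<p<\infty$, the remaining case $D(\Lambda)=1$ contains the halting
problem. In Section~\ref{sec:other} we show that completeness of exponentials is
undecidable for many other spectra, including the ball (Theorem~\ref{complete}).
We do not settle whether the M-Z property on the sphere, or the frame property
for the ball, is undecidable.

The coding of machines by piecewise affine maps of the integers is due to Minsky
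\cite{Minsky} and Conway \cite{Conway}. Kurtz and Simon \cite{KS} studied the
corresponding problem for all orbits at once. Undecidability theorems are known
for spectral gaps \cite{CPW} and for translational tilings \cite{GT}. The new
step here is to make the Lagrange functions of an interpolation problem follow
the orbits of a map exactly, even though band-limited functions have infinite
tails.

\section{Computable conditions}\label{sec:comp}

We treat the torus and the whole space together. For $K=n+1$, let $V_K$ be the
space of functions
\[
f(x)=e\Bigl(-\frac n{2K}(x_1+\dots+x_d)\Bigr)\,q(\ee(x/K)),\qquad q\in\P_n,
\]
with the norm of $L^p(Q_K)$. They have spectrum in $Q$, and their moduli are
$K\Z^d$-periodic. Put also $V_\infty=PW^p$ and $Q_\infty=\R^d$. Then
$\ZZ_\Lambda$ is a M-Z family if and only if
$\|f\|_{V_K}\simeq\|f\|_{\ell^p(\Lambda\cap Q_K)}$ uniformly for large finite
$K$. Let
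\[
S_K(t)=\frac{\sin\pi t}{K\sin(\pi t/K)},\qquad
S_\infty(t)=\frac{\sin\pi t}{\pi t}.
\]
We will use the classical results in the following form \cite{Zygmund,PP}.

\begin{theorem}[Marcinkiewicz-Zygmund, Plancherel-P\'olya]\label{classical}
Let $1\le K\le\infty$. For $1\le p\le\infty$ and any positive integer $\nu$, the
restriction $V_K\to\ell^p(\nu^{-1}\Z^d\cap Q_K)$ is bounded. For $1<p<\infty$ and
$\nu=1$ it is an isomorphism, and
\begin{equation}\label{cardinal}
f(x)=\sum_{k\in\Z^d\cap Q_K}f(k)\prod_{j=1}^d S_K(x_j-k_j).
\end{equation}
All the bounds are independent of $K$.
\end{theorem}

In particular, the upper inequality in \eqref{MZ} always holds for the family of
a semilinear set.

Let $\Lambda$ be semilinear and let $T$ be a positive common multiple of the
moduli in its description. The inequalities in the description determine finitely
many hyperplanes, which cut $\R^d$ into open cells. On each cell, $\Lambda$ agrees
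with a $T\Z^d$-periodic set $\Gamma$, obtained by replacing each inequality by
its truth value on the cell. We call $\Gamma$ a \emph{periodic part} of $\Lambda$
if the cell contains arbitrarily large cubes.

\begin{definition}
Let $\delta(\Gamma)$ be the least $r\ge0$ for which some nonzero polynomial in
$\P_r$ vanishes on the finite set $\{\ee(\gamma/T):\gamma\in\Gamma\}$. We put
\[
D(\Lambda)=\min_\Gamma \delta(\Gamma)/T,
\]
where the minimum is over the periodic parts of $\Lambda$.
\end{definition}

We keep $T$ fixed; what follows is valid for any choice of it. The periodic parts
can be found by linear programming, and $\delta(\Gamma)$ by computing ranks of
matrices of roots of unity. Hence $D(\Lambda)$ is computable. When $d=1$ it is the
lower Beurling density.

Write $B_\sigma$ for the space of bounded functions with spectrum in $\sigma Q$.
In this section distances are measured in the maximum norm. The first lemma is a
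version of the usual aliasing argument for periodic sets.

\begin{lemma}\label{periodic}
Let $\delta(\Gamma)>T$ and $\sigma=1+1/(4T)$. There are $C,c>0$ such that, for
all $f\in B_\sigma$, $x\in\R^d$ and $\rho>0$,
\[
|f(x)|\le C\sup_{\gamma\in\Gamma,\ |\gamma-x|\le\rho}|f(\gamma)|
+Ce^{-c\rho}\|f\|_\infty .
\]
The same constants work for all translates of $\Gamma$.
\end{lemma}

\begin{proof}
Let $\tau=1+1/(2T)$. We first show that
\begin{equation}\label{global}
\|f\|_\infty\lesssim\sup_\Gamma|f|,\qquad f\in B_\tau .
\end{equation}
Put $\eta=1/(8T)$. Choose finitely many smooth functions $\psi_\alpha$, each
supported in a cube $\xi_\alpha+\eta Q$, whose periodizations
$m_\alpha(\xi)=\sum_{k\in\Z^d}\psi_\alpha(\xi-k/T)$ add up to $1$. The Fourier
multiplier $m_\alpha$ is convolution with a finite measure on $T\Z^d$. So the
corresponding piece $f_\alpha$ of $f$ satisfies
$\sup_\Gamma|f_\alpha|\lesssim\sup_\Gamma|f|$.

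Since $T(\tau+\eta)<T+1$, each coordinate of $k$ takes at most $T+1$ values among
the cubes $\xi_\alpha+k/T+\eta Q$ that meet $\tau Q$. After shifting $\xi_\alpha$
by an element of $T^{-1}\Z^d$ we can therefore write
\[
f_\alpha(x)=\sum_{k\in\{0,\dots,T\}^d}e\bigl((\xi_\alpha+k/T)\cdot x\bigr)g_k(x),
\qquad g_k\in B_\eta .
\]
For $\gamma\in\Gamma$ let $G_\gamma=\sum_k e(k\cdot\gamma/T)g_k\in B_\eta$. On the
lattice $\gamma+T\Z^d$ we have $|G_\gamma|=|f_\alpha|$. This lattice oversamples
$B_\eta$, because $\eta<1/T$, and so
$\|G_\gamma\|_\infty\lesssim\sup_\Gamma|f_\alpha|$. The hypothesis says that the
finite matrix $(e(k\cdot\gamma/T))_{\gamma,k}$, with $\gamma$ taken modulo $T$, is
injective. The same bound thus holds for each $g_k$, and \eqref{global} follows.

Now let $\varepsilon=\tau-\sigma$ and $l=\lfloor\varepsilon\rho\rfloor$. We may
assume $l\ge1$. The function
$\varphi(y)=\prod_jS_\infty(\varepsilon(y_j-x_j)/l)^l$ belongs to
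$B_\varepsilon$. It satisfies $|\varphi|\le1=\varphi(x)$, and
$|\varphi(y)|\le\pi^{-l}$ when $|y-x|\ge\rho$. Apply \eqref{global} to $f\varphi$.
\end{proof}

Next we pass from the periodic parts to the whole set, by a compactness argument
in the manner of Beurling \cite{Beurling}. Let
$\Lambda^K=(\Lambda\cap Q_K)+K\Z^d$ and $\Lambda^\infty=\Lambda$.

\begin{lemma}\label{gluing}
Let $D(\Lambda)>1$ and $\sigma=1+1/(4T)$. There are $C$ and $K_0$ such that
$\|f\|_\infty\le C\sup_{\Lambda^K}|f|$ whenever $f\in B_\sigma$ and
$K_0\le K\le\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $K_j\ge j$, $f_j\in B_\sigma$ and $x_j\in\R^d$ with
$\|f_j\|_\infty=1$, $|f_j(x_j)|\ge1/2$ and $|f_j|\le1/j$ on $\Lambda^{K_j}$. Choose
$\rho_0$ so that any cell containing a cube of radius $\rho_0$ contains
arbitrarily large cubes.

The cube $x_j+Q_{K_j}$ meets at most $2^d$ of the period cubes of
$\Lambda^{K_j}$. Consider their faces, together with the corresponding translates
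of the hyperplanes in the description of $\Lambda$. This is a bounded number of
hyperplanes, with normals in a fixed finite set. On any cube of radius
$\rho\ge\rho_0$ that lies in $x_j+Q_{K_j}$ and avoids them, $\Lambda^{K_j}$ agrees
with a translate of a periodic part.

Translate $x_j$ to the origin and pass to a subsequence. We may assume that each
hyperplane either converges or goes to infinity, and that $f_j$ converges locally
uniformly to some $f\in B_\sigma$ with $f(0)\ne0$. Let $X$ be the union of the
limit hyperplanes. Applying Lemma~\ref{periodic} to $f_j$ and letting
$j\to\infty$, we get
\[
|f(x)|\lesssim e^{-c\dist(x,X)} .
\]
Take a line through the origin that is parallel to none of these hyperplanes. The
restriction of $f$ to this line has exponential type and decays exponentially.
Its Fourier transform is then both compactly supported and real analytic, so it
vanishes. This contradicts $f(0)\ne0$.
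\end{proof}

\begin{theorem}\label{conditions}
Let $\Lambda\subset\R^d$ be semilinear. If $D(\Lambda)>1$, then $\ZZ_\Lambda$ is a
M-Z family for every $p\in[1,\infty]$. If $\ZZ_\Lambda$ is a M-Z family for some
$p\in[1,\infty]$, then $D(\Lambda)\ge1$, and the inequality is strict when
$p=\infty$. The same statements hold for sampling in $PW^p$.
\end{theorem}

\begin{proof}
Let $D(\Lambda)>1$. We use the extra bandwidth in Lemma~\ref{gluing} as in
\cite{OU}. Fix a Schwartz function $\varphi\in B_{\sigma-1}$ with $\varphi(0)=1$.
For $f\in V_K$ and $K\ge K_0$, the lemma applied to $f\varphi(\cdot-x)$ gives
\[
|f(x)|^p\lesssim\sum_{\lambda\in\Lambda^K}|f(\lambda)|^p|\varphi(\lambda-x)|^p .
\]
Integrating over $Q_K$, and using the periodicity of $|f|$ if $K$ is finite, we
obtain $\|f\|_{V_K}\lesssim\|f\|_{\ell^p(\Lambda\cap Q_K)}$. The case $p=\infty$
is the lemma itself.

For the converse, let $\mathcal S_0$ be the space of Schwartz functions with
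spectrum in the interior of $Q$. Either hypothesis, M-Z or sampling, implies
\[
\|g\|_p\le C\|g\|_{\ell^p(\Lambda)},\qquad g\in\mathcal S_0 .
\]
In the M-Z case this holds because, by Poisson summation,
\[
g_K(x)=\sum_{m\in\Z^d}(-1)^{n(m_1+\dots+m_d)}g(x+Km)
\]
lies in $V_K$, and $\sup_{Q_K}|g_K-g|$ decays faster than any power of $K$.

Let $\Gamma$ be a periodic part. Choose $a_j\in T\Z^d$ so that its cell contains
the cube of radius $j$ centered at $a_j$. Apply the last inequality to
$g(\cdot-a_j)$ and let $j\to\infty$. This gives
\begin{equation}\label{onpart}
\|g\|_p\le C\|g\|_{\ell^p(\Gamma)},\qquad g\in\mathcal S_0 .
\end{equation}
Put $r=\delta(\Gamma)$ and take a nonzero $q\in\P_r$ as in the definition. Then
\[
F(x)=e\Bigl(-\frac r{2T}(x_1+\dots+x_d)\Bigr)q(\ee(x/T))
\]
is a nonzero exponential sum that vanishes on $\Gamma$ and has spectrum in
$(r/T)Q$. If $r<T$, multiplying $F$ by a Schwartz function with small spectrum
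contradicts \eqref{onpart}.

Finally suppose that $r=T$ and $p=\infty$. Fix $x\in\R^d$. By \eqref{onpart} and
the Hahn-Banach theorem in $c_0(\Gamma)$, there is $(c_\gamma)\in\ell^1(\Gamma)$
with $g(x)=\sum c_\gamma g(\gamma)$ for all $g\in\mathcal S_0$. Hence
$e(x\cdot\xi)=\sum c_\gamma e(\gamma\cdot\xi)$ in the interior of $Q$, and by
continuity on all of $Q$. It follows that $F(x)=\sum c_\gamma F(\gamma)=0$. As $x$
is arbitrary, this is a contradiction.
\end{proof}

\section{The critical case}\label{sec:crit}

Throughout this section $1<p<\infty$, and $d=2$ until further notice. The
construction rests on a feature of \eqref{cardinal}. On a horizontal or vertical
line of the integer grid, $f$ depends only on its values at the lattice points
\emph{of that line}. Thus a point moved along a grid line interacts with no point
off the line. We will place the moved points at the corners of the cobweb diagram
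of a map.

Let $\N=\{1,2,\dots\}$, let $U\subset\N$, and let $\Phi:U\to\N$ be a map without
fixed points. Assume that no point has more than $b$ preimages, where $b\ge2$, and
fix a rational number $0<h\le1/(4b)$. We obtain $\Lambda_\Phi$ from $\Z^2$ by the
moves
\begin{align*}
A_m=(m,m)&\longmapsto \lambda_m=(m,m+h), && m\in\N,\\
A'_m=(\Phi(m),m)&\longmapsto (\Phi(m)+h,m), && m\in U .
\end{align*}
The only moved points in row $m$ are $A_m$ and, if $m\in U$, the point $A'_m$. The
only ones in column $m$ are $A_m$ and the points $A'_l$ with $\Phi(l)=m$.

No point enters or leaves $Q_K$ under these moves. Let $\Phi_K$ be the restriction
of $\Phi$ to
\[
U_K=\{m\in U: m<K/2,\ \Phi(m)<K/2\},
\]
so that $A'_m\in Q_K$ exactly when $m\in U_K$. For $m\in U_K$ put
\[
r_K(m)=\frac{S_K(\Phi(m)-m+h)}{S_K(h)} .
\]
Here $1-h\le|\Phi(m)-m+h|<K/2$. Since $2t/\pi\le\sin t\le t$ on $[0,\pi/2]$, we
have
\begin{equation}\label{small}
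S_K(h)\ge\frac2\pi,\qquad 0<|r_K(m)|\le\frac{\pi h}{2(1-h)}\le2h .
\end{equation}

\begin{lemma}\label{basis}
The restriction $V_K\to\ell^p(\Lambda_\Phi\cap Q_K)$ is an isomorphism, with bounds
independent of $K\le\infty$.
\end{lemma}

\begin{proof}
By Theorem~\ref{classical} the map is uniformly bounded, and we may use the
lattice values of $f$ as coordinates in $V_K$. Split the lattice points into
unmoved and moved ones. The map is then block triangular, and the block of the
unmoved points is the identity.

To find the other diagonal block, let $f$ vanish at the unmoved points and write
$u_m=f(A_m)$, $v_m=f(A'_m)$. By \eqref{cardinal},
\begin{align}
f(\Phi(m)+h,m)&=S_K(h)\bigl(v_m+r_K(m)u_m\bigr),&& m\in U_K,\label{row}\\
f(m,m+h)&=S_K(h)\Bigl(u_m+\sum_{\Phi_K(l)=m}r_K(l)v_l\Bigr),&& 1\le m<K/2.
\label{column}
\end{align}
So this block is $S_K(h)(I+N)$, where $N$ has at most $b$ nonzero entries in each
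row and in each column. By \eqref{small} and Schur's test, $\|N\|\le2bh\le1/2$ on
$\ell^p$.
\end{proof}

For $1\le s<K/2$, let $L_s^K\in V_K$ be the Lagrange function that equals $1$ at
$\lambda_s$ and vanishes at the other points of $\Lambda_\Phi\cap Q_K$. Put
$\mu_t=(t+h,t)$.

\begin{lemma}\label{orbit}
Let $m_0=s,m_1,m_2,\dots$ be the orbit of $s$ under $\Phi_K$, continued as long as
it is defined. Then $L^K_s$ vanishes identically on each row and each column of
the grid in $Q_K$ whose index is not in the orbit. If the orbit ends at
$m_j=t\notin U_K$, then
\[
L_s^K(\mu_t)=\prod_{i=0}^{j-1}r_K(m_i)^2>0 .
\]
\end{lemma}

\begin{proof}
For $f=L^K_s$, equation \eqref{row} gives $v_m=-r_K(m)u_m$. Then \eqref{column}
becomes
\[
u=S_K(h)^{-1}\mathbf 1_{\{s\}}+Mu,\qquad
(Mu)_m=\sum_{\Phi_K(l)=m}r_K(l)^2u_l .
\]
As $\|M\|\le4bh^2<1$, we have $u=S_K(h)^{-1}\sum_{j\ge0}M^j\mathbf 1_{\{s\}}$. The
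vector $M^j\mathbf 1_{\{s\}}$ equals
$\prod_{i<j}r_K(m_i)^2\,\mathbf 1_{\{m_j\}}$ if $m_j$ is defined, and is zero
otherwise. Thus $f$ can be nonzero only at lattice points with both coordinates in
the orbit, and the first claim follows from \eqref{cardinal}.

If the orbit ends at $t$, it visits $t$ only once. Moreover $A_t$ is the only
moved point of $Q_K$ in row $t$, so $f(\mu_t)=S_K(h)u_t$. This is the stated
formula.
\end{proof}

\begin{prop}\label{exchange}
Let $s\in\N$, $t\in\N\setminus U$ and
$\Lambda=(\Lambda_\Phi\setminus\{\lambda_s\})\cup\{\mu_t\}$.

If the $\Phi$-orbit of $s$ reaches $t$, then $\ZZ_\Lambda$ is a minimal M-Z family
for $L^p$, and $\Lambda$ is sampling and interpolating for $PW^p$.

If it does not, then for every large $n$ some nonzero polynomial in $\P_n$ vanishes
on $\ZZ_\Lambda(n)$, and $\Lambda$ is neither a uniqueness set nor interpolating
for $PW^p$.
\end{prop}

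\begin{proof}
Let $K>2\max(s,t)$. If $K$ is finite, $\Lambda\cap Q_K$ has $K^2$ points. Let
$Y=(\Lambda_\Phi\cap Q_K)\setminus\{\lambda_s\}$. By Lemma~\ref{basis}, each
$f\in V_K$ can be written uniquely as $f=g+aL^K_s$ with $g(\lambda_s)=0$. Here
$g=f$ on $Y$, these values can be prescribed freely in $\ell^p(Y)$, and
$\|g\|_{V_K}\lesssim\|f\|_{\ell^p(Y)}$. The remaining sample is
\begin{equation}\label{last}
f(\mu_t)=g(\mu_t)+aL^K_s(\mu_t).
\end{equation}

Suppose that the orbit reaches $t$. For large $K$ it is also the orbit under
$\Phi_K$. By Lemma~\ref{orbit}, $L^K_s(\mu_t)\to L_s^\infty(\mu_t)>0$. So
\eqref{last} can be solved for $a$, with
$|a|\lesssim|f(\mu_t)|+\|f\|_{\ell^p(Y)}$ uniformly for large $K\le\infty$. The
restriction $V_K\to\ell^p(\Lambda\cap Q_K)$ is therefore an isomorphism with
uniform bounds.

If the orbit does not reach $t$, Lemma~\ref{orbit} gives $L^K_s(\mu_t)=0$. Then
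$L^K_s$ vanishes on $\Lambda\cap Q_K$. Also, by \eqref{last}, any function that
vanishes on $Y$ vanishes at $\mu_t$, so $\Lambda$ is not interpolating.
\end{proof}

It remains to choose $\Phi$. A \emph{register machine} has states $0,1,\dots,J$
and finitely many registers, each holding a nonnegative integer. It starts in
state $1$ and halts in state $0$. Each state $i\ge1$ carries one instruction of
one of two kinds:
\begin{itemize}
\item add $1$ to register $j$ and go to state $i'$;
\item if register $j$ is positive, subtract $1$ from it and go to $i'$, and
otherwise go to $i''$.
\end{itemize}
We may assume $i',i''\ne i$, by alternating between two copies of the program.
Input $k$ means that the registers start as $(k,0,\dots,0)$.

We use Minsky's theorem \cite{Minsky}: from any Turing machine one can effectively
construct a register machine that halts on the same inputs $k\ge0$. By adding
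instructions that copy and clear registers, we can arrange either of the
following:
\begin{enumerate}
\item[(a)] when the machine halts, all registers are zero;
\item[(b)] when it halts on input $k$, the registers are $(k,0,\dots,0)$.
\end{enumerate}

Let $p_1=2,p_2,\dots$ be the primes. We record the contents $(c_1,c_2,\dots)$ of
the registers by $w=\prod p_j^{c_j}$. For $0\le i\le J$ and any $w\in\N$ we put
\[
[i,w]=2\bigl(i+(J+1)w\bigr).
\]
Let $U=\{[i,w]:1\le i\le J,\ w\in\N\}$. According to the kind of instruction at
state $i$, define
\[
\Phi([i,w])=[i',p_jw]
\qquad\text{or}\qquad
\Phi([i,w])=\begin{cases}[i',w/p_j]&\text{if }p_j\mid w,\\
[i'',w]&\text{if }p_j\nmid w.\end{cases}
\]
Then $\Phi$ performs one step of the machine. It has no fixed points, and no point
has more than $b=2J$ preimages. It is affine on each of finitely many arithmetic
progressions that partition $U$. Hence $\Lambda_\Phi$ is semilinear, and its
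description can be written down from the program.

\begin{theorem}\label{main}
Let $E$ be a recursively enumerable set of nonnegative integers and let $d\ge2$.
There are semilinear sets $\Lambda_k\subset\R^d$, $k\ge0$, with descriptions
computable from $k$ and with $D(\Lambda_k)=1$, such that for every $1<p<\infty$
the following are equivalent:
\begin{itemize}
\item $k\in E$;
\item $\ZZ_{\Lambda_k}$ is a M-Z family for $L^p$;
\item $\ZZ_{\Lambda_k}$ is a minimal M-Z family for $L^p$;
\item $\Lambda_k$ is sampling for $PW^p$;
\item $\Lambda_k$ is interpolating for $PW^p$;
\item $\EE(\Lambda_k)$ is a Riesz basis of $L^2(Q)$.
\end{itemize}
In particular, none of the last five properties is decidable for semilinear
subsets of $\R^d$.
\end{theorem}

\begin{proof}
Take a register machine satisfying (a) that halts exactly on the inputs in $E$,
and let $\Phi$ be its map. Put $s_k=[1,2^k]$ and $t=[0,1]$. The orbit of $s_k$
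reaches $t$ if and only if $k\in E$. For $d=2$ let
\[
\Lambda_k=(\Lambda_\Phi\setminus\{\lambda_{s_k}\})\cup\{\mu_t\}
\]
and apply Proposition~\ref{exchange}.

For $d>2$ take the product of this set with $\Z^{d-2}$. By
Theorem~\ref{classical}, restriction to the planes on which $(x_3,\dots,x_d)$ is
a lattice point identifies $V_K$ with an $\ell^p$ sum of copies of the
two-dimensional space. So each of the properties holds for the product exactly
when it holds in the plane.

The set $\Lambda_k$ agrees with $\Z^d$ outside finitely many hyperplanes. Its only
periodic part is therefore $\Z^d$, and $\delta(\Z^d)=T$. For the last assertion,
choose $E$ to be nonrecursive.
\end{proof}

When $d=2$, each $\Lambda_k$ is obtained by exchanging a single point of one fixed
set $\Lambda_\Phi$. Since $h$ is at our disposal, this set can be an arbitrarily
small perturbation of $\Z^2$.

\begin{corollary}
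Let $d=2$ and $1<p<\infty$, and let $E$ be recursively enumerable but not
recursive.
\begin{enumerate}
\item For each $N$, the M-Z and sampling properties remain undecidable among the
semilinear sets of lower Beurling density at least $N$.
\item No recursive function of $k$ bounds the M-Z constants, or the sampling
constants, of all the $\Lambda_k$ with $k\in E$.
\item If ZFC is consistent, there is a $k$ for which $\EE(\Lambda_k)$ is not a
frame for $L^2(Q)$, but ZFC does not prove this.
\end{enumerate}
\end{corollary}

\begin{proof}
All the codes $[i,w]$ are even, so by Lemma~\ref{orbit} the function $L^K_{s_k}$
vanishes on the odd rows. Hence the union of $\Lambda_k$ with
$(2N)^{-1}\Z\times(2\Z+1)$ still has either property if and only if $k\in E$. This
proves (1).

If the machine halts on input $k$ after $j$ steps, the only nonzero sample of
$L^K_{s_k}$ is at most $(2h)^{2j}\le16^{-j}$. On the other hand
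$\|L^K_{s_k}\|_{V_K}\gtrsim1$, independently of $k$ and $K$. A recursive bound on
the constants would thus bound the halting time and decide $E$. This proves (2).

For (3), a proof in ZFC that $\EE(\Lambda_k)$ is not a frame yields a proof that
$k\notin E$. By consistency, $k\notin E$ is then true. The $k$ admitting such a
proof form a recursively enumerable set, whereas the complement of $E$ does not.
\end{proof}

Part (1) has no analogue in one variable, where lower density greater than $1$ is
sufficient for sampling.

\begin{remark}
The problem stays undecidable if all large generations are known to be uniqueness
sets for $\P_n$, so that only the uniformity of the constant is in question. To
see this, give the machine a register that counts the simulated steps. Then no
orbit of an $s_k$ enters a cycle. Add to $\Lambda_k\cap Q_K$ the points $\mu_m$
with $m\in U$ and $m<K/2\le\Phi(m)$; this rule is semilinear in $(K,m)$. The
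$\Phi_K$-orbit of $s_k$ now always ends in a row that contains one of the points
$\mu_m$ or $\mu_t$, so each large generation is a uniqueness set. If $k\notin E$,
the length of that orbit tends to infinity with $K$, and by the estimate in (2)
so does the constant.
\end{remark}

\section{Other spectra}\label{sec:other}

For completeness we can go beyond the cube. Let $\Omega\subset\R^d$ be a convex
body that contains $Q$ but no other translate of $Q$. Examples are $Q$ itself, the
ball of radius $\sqrt d/2$ centered at the origin, and the simplex
$\{\xi_j\ge-1/2,\ \sum\xi_j\le d/2\}$. Every strictly convex body has this property
after a dilation and a translation. Indeed, its largest inscribed cube with sides
parallel to the axes is unique, since the average of two such cubes would lie in
the interior.

We need a standard fact \cite[Section 16.3]{Hormander}. Let $g\ne0$ be integrable
with compact support, let $X$ be the convex hull of its support, and let
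$H_X(y)=\max_{\xi\in X}\xi\cdot y$. If $f(z)=\int g(\xi)e(-z\cdot\xi)\,d\xi$, then
\begin{equation}\label{indicator}
R^{-1}\log|f(Rz)|\longrightarrow2\pi H_X(\operatorname{Im}z)
\quad\text{in }L^1_{\mathrm{loc}}(\C^d)\text{ as }R\to\infty .
\end{equation}

\begin{lemma}\label{summand}
Let $g\in L^2(\Omega)$. If $f$ vanishes on all the hyperplanes $\{x_j=-m\}$,
$1\le j\le d$, $m\in\N$, then $g$ is supported in $Q$.
\end{lemma}

\begin{proof}
Assume $g\ne0$. The quotient $G(z)=f(z)/\prod_j\sin\pi z_j$ is holomorphic in the
cone $\{\operatorname{Re}z_j<0\text{ for all }j\}$. By \eqref{indicator}, the
plurisubharmonic functions $R^{-1}\log|G(Rz)|$ converge there, in
$L^1_{\mathrm{loc}}$, to the continuous function
$2\pi(H_X-H_Q)(\operatorname{Im}z)$. This limit is plurisubharmonic and depends
only on $\operatorname{Im}z$, so $H_X-H_Q$ is convex. It is also positively
homogeneous, and hence it is the support function of a nonempty compact convex set
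$X'$. Thus $X'+Q=X\subset\Omega$. The hypothesis on $\Omega$ forces $X'=\{0\}$.
\end{proof}

\begin{theorem}\label{complete}
Let $d\ge2$ and let $\Omega$ be as above. From any Turing machine one can
effectively construct a semilinear set $\Lambda\subset\R^d$ such that
$\EE(\Lambda)$ is complete in $L^2(\Omega)$ if and only if the machine halts on
every input. Consequently, neither the complete nor the incomplete semilinear
systems can be recursively enumerated.
\end{theorem}

\begin{proof}
Take an equivalent register machine satisfying (b), with map $\Phi$. Let $W$ be
the set of $w\in\N$ that are not divisible by the prime of any register other than
the first. For $w\in W$ put $s(w)=[1,w]$ and $t(w)=[0,w]$. Write $w=2^kc$ with $c$
odd; the factor $c$ is carried along unchanged by $\Phi$. So the orbit of $s(w)$
ends at $t(w)$ if the machine halts on input $k$, and it stays in $U$ otherwise.

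Fix an integer $N>\operatorname{diam}\Omega$ and define the semilinear sets
\begin{gather*}
\Lambda'=\bigl(\Lambda_\Phi\setminus\{\lambda_{s(w)}:w\in W\}\bigr)
\cup\{\mu_{t(w)}:w\in W\},\\
\Lambda=(\Lambda'\times\Z^{d-2})\cup
\{x\in N^{-1}\Z^d: -x_j\in\N\text{ for some }j\}.
\end{gather*}
Write $L_s=L_s^\infty$. If the machine does not halt on some input $k$, then by
Lemma~\ref{orbit} the nonzero function
\[
L_{s(2^k)}(x_1,x_2)\prod_{j\ge3}S_\infty(x_j)\in PW^2
\]
vanishes on $\Lambda$. As $Q\subset\Omega$, the system is incomplete.

Suppose now that the machine always halts. Let $g\in L^2(\Omega)$ be orthogonal to
$\EE(\Lambda)$, so that its transform $f$ vanishes on $\Lambda$. On each hyperplane
$\{x_j=-m\}$ the lattice of mesh $1/N$ oversamples $f$, so $f$ vanishes on the
whole hyperplane. Lemma~\ref{summand} gives $f\in PW^2$.

Let $F$ be the restriction of $f$ to a plane $\R^2\times\{a\}$, $a\in\Z^{d-2}$. It
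vanishes on $\Lambda'$, so Lemma~\ref{basis} gives $F=\sum_{w\in W}c_wL_{s(w)}$
with $(c_w)\in\ell^2$. The orbit of $s(w)$ is the only one of these orbits that
contains $t(w)$. By Lemma~\ref{orbit},
\[
0=F(\mu_{t(w)})=c_wL_{s(w)}(\mu_{t(w)})
\qquad\text{and}\qquad L_{s(w)}(\mu_{t(w)})>0 .
\]
Hence $F=0$ for every $a$, and $f=0$.

The last assertion follows because halting on every input is a
$\Pi^0_2$-complete property of Turing machines.
\end{proof}

We end by comparing with one variable. By Landau's theorem \cite{Landau}, a
semilinear $\Lambda\subset\R$ can give a Riesz basis of $L^2(Q)$ only if it has
density $1$ at both ends. It is then the disjoint union of a finite set $F$ and of
progressions $\{a_i+Tk\}_{k\ge0}$ and $\{-b_i-Tk\}_{k\ge0}$, $1\le i\le T$. Its
generating function $G$ is a polynomial divided by a product of $2T$ gamma
functions, and Stirling's formula gives
\[
|G(x)|\simeq\dist(x,\Lambda)(1+|x|)^{\kappa},\qquad
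\kappa=\#F+T-\frac1T\sum_{i=1}^T(a_i+b_i).
\]
The Muckenhoupt condition of \cite{Pavlov,LS} asks that
$(|G|/\dist(\cdot,\Lambda))^2$ be an $A_2$ weight. Here it reduces to the
inequality $|\kappa|<1/2$ for a rational number $\kappa$. So the Riesz basis
problem for semilinear sets is decidable when $d=1$ and undecidable for every
$d\ge2$.

Our proof for sampling depends on the product formula \eqref{cardinal}, and
Lemma~\ref{summand} gives no norm estimate. This is why for the ball we obtain
completeness only. We do not know whether the frame property of a semilinear
system in $L^2$ of a ball is decidable.

\begin{thebibliography}{99}

\bibitem{Beurling} A.~Beurling, \emph{The collected works of Arne Beurling},
Vol.~2, Birkh\"auser, Boston, 1989.

\bibitem{CZ} C.~K. Chui and L.~Zhong, \emph{Polynomial interpolation and
Marcinkiewicz-Zygmund inequalities on the unit circle}, J. Math. Anal. Appl.
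\textbf{233} (1999), 387--405.

\bibitem{Conway} J.~H. Conway, \emph{Unpredictable iterations}, Proceedings of
the 1972 Number Theory Conference, Univ. Colorado, Boulder, 1972, 49--52.

\bibitem{CPW} T.~Cubitt, D.~P\'erez-Garc\'\i a and M.~Wolf, \emph{Undecidability
of the spectral gap}, Nature \textbf{528} (2015), 207--211.

\bibitem{EV} U.~Enstad and J.~T. van Velthoven, \emph{Exponential frames and Riesz
sequences at the critical density}, arXiv:2511.20438.

\bibitem{GS} S.~Ginsburg and E.~H. Spanier, \emph{Semigroups, Presburger formulas,
and languages}, Pacific J. Math. \textbf{16} (1966), 285--296.

\bibitem{GT} R.~Greenfeld and T.~Tao, \emph{Undecidability of translational
monotilings}, arXiv:2309.09504.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial
differential operators II}, Springer, Berlin, 1983.

\bibitem{Huang} X.~Huang, \emph{Polynomial spaces are locally Paley-Wiener:
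spectral geometry and sampling redundancy}, arXiv:2611.25844.

\bibitem{IP} A.~Iosevich and S.~Pedersen, \emph{Spectral and tiling properties of
the unit cube}, Internat. Math. Res. Notices (1998), 819--828.

\bibitem{KS} S.~A. Kurtz and J.~Simon, \emph{The undecidability of the generalized
Collatz problem}, Lecture Notes in Comput. Sci. \textbf{4484}, Springer, 2007,
542--553.

\bibitem{LRW} J.~C. Lagarias, J.~A. Reeds and Y.~Wang, \emph{Orthonormal bases of
exponentials for the $n$-cube}, Duke Math. J. \textbf{103} (2000), 25--37.

\bibitem{Landau} H.~J. Landau, \emph{Necessary density conditions for sampling and
interpolation of certain entire functions}, Acta Math. \textbf{117} (1967),
37--52.

\bibitem{LS} Yu.~Lyubarskii and K.~Seip, \emph{Complete interpolating sequences
for Paley-Wiener spaces and Muckenhoupt's $(A_p)$ condition}, Rev. Mat.
Iberoamericana \textbf{13} (1997), 361--376.

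\bibitem{Marzo} J.~Marzo, \emph{Marcinkiewicz-Zygmund inequalities and
interpolation by spherical harmonics}, J. Funct. Anal. \textbf{250} (2007),
559--587.

\bibitem{Minsky} M.~Minsky, \emph{Computation: finite and infinite machines},
Prentice-Hall, Englewood Cliffs, 1967.

\bibitem{OU} A.~Olevskii and A.~Ulanovskii, \emph{On multi-dimensional sampling
and interpolation}, Anal. Math. Phys. \textbf{2} (2012), 149--170.

\bibitem{OC} J.~Ortega-Cerd\`a, \emph{There are no Riesz bases of exponentials in
balls and triangles}, arXiv:2609.18426.

\bibitem{OS} J.~Ortega-Cerd\`a and J.~Saludes, \emph{Marcinkiewicz-Zygmund
inequalities}, J. Approx. Theory \textbf{145} (2007), 237--252.

\bibitem{OSeip} J.~Ortega-Cerd\`a and K.~Seip, \emph{Fourier frames}, Ann. of
Math. (2) \textbf{155} (2002), 789--806.

\bibitem{Pavlov} B.~S. Pavlov, \emph{Basicity of an exponential system and
Muckenhoupt's condition}, Soviet Math. Dokl. \textbf{20} (1979), 655--659.

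\bibitem{PP} M.~Plancherel and G.~P\'olya, \emph{Fonctions enti\`eres et
int\'egrales de Fourier multiples, II}, Comment. Math. Helv. \textbf{10} (1937),
110--163.

\bibitem{Wan} Z.~Wan, \emph{Sets with no Riesz bases of exponentials},
arXiv:2609.16674.

\bibitem{Zygmund} A.~Zygmund, \emph{Trigonometric series}, Vol.~II, Cambridge
University Press, Cambridge, 1977.

\end{thebibliography}

\end{document}
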